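\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypotheses}
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Riesz transforms and maximal regularity]{Riesz transforms and maximal $L^p$-regularity for nonautonomous Kolmogorov equations}
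\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider nonautonomous parabolic operators with unbounded coefficients on $\Rd$ in the $L^p$ spaces of an evolution system of measures, $1<p<+\infty$. Under a one-sided Lipschitz condition on the drift, the parabolic Riesz transform is shown to be bounded. For Lipschitz drifts and for a class of superlinear ones, we prove maximal $L^p$-regularity and, if the diffusion is bounded, we identify the domain of the generator. No symmetry and no formula for the measures is needed, and the constants do not depend on the dimension. In particular, Bakry's theorem on Riesz transforms extends to nonreversible diffusions.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we prove optimal Sobolev estimates for the parabolic equations on $\Rd$ governed by Kolmogorov operators
\[
\cA(t)\ph=\Tr(Q(t,\cdot)D^2_x\ph)+\langle b(t,\cdot),\nabla_x\ph\rangle
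\]
with unbounded coefficients. The estimates are set in the $L^p$ spaces of the (invariant) measures carried by the equation. They hold for all $p\in(1,+\infty)$, with constants independent of $d$. To the best of our knowledge, all earlier results of this kind require a symmetric operator or an explicit formula for the measures. We need neither.

The Lebesgue measure is of limited use for these operators, see \cite{PRS}. The autonomous theory is therefore set in $L^p(\Rd,\mu)$ for an invariant measure $\mu$, and a basic problem is to find the domain of the generator. For Ornstein--Uhlenbeck operators $\mu$ is Gaussian and the domain is $W^{2,p}(\Rd,\mu)$, see \cite{CMG,Lun97,MPRS02,Meyer}. Gradients of convex potentials were treated for $p=2$ in \cite{DL04}, and in infinite dimension in \cite{DL14}. The paper \cite{MPRS05} covers all $p$ and nonsymmetric operators, under growth conditions on a given density of $\mu$. A closely related question is whether the Riesz transform $\nabla(\lambda-\cA)^{-1/2}$ is bounded. For symmetric diffusions with curvature bounded from below this is a theorem of Bakry \cite{Bakry}, see also \cite{CD}. Nonsymmetric Ornstein--Uhlenbeck operators are studied in \cite{CMG,MvN}.

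For time dependent coefficients, the equation $D_tu=\cA(t)u$ is solved by an evolution operator $G(t,s)$, constructed in \cite{KLL}. The role of $\mu$ is taken by an evolution system of measures, i.e., by probability measures $\mu_t$ with
\begin{equation}\label{eq:inv}
\int_{\Rd}G(t,s)\ph\,d\mu_t=\int_{\Rd}\ph\,d\mu_s,\qquad t\ge s,\ \ph\in C_b(\Rd).
\end{equation}
Since the spaces $L^p(\Rd,\mu_t)$ vary with $t$, one works with the measure $\nu(dt,dx)=\mu_t(dx)\,dt$ and the evolution semigroup
\begin{equation}\label{eq:T}
(\cT(\tau)f)(t,\cdot)=G(t,t-\tau)f(t-\tau,\cdot),\qquad \tau\ge0.
\end{equation}
Its generator $\cG_p$ in $L^p(\nu)$ is a realization of $\cG=\cA(\cdot)-D_t$. Lorenzi, Lunardi and Schnaubelt \cite{LLS} use it to prove that the solutions converge to constants as $t\to+\infty$. A key step there is that functions in $D(\cG_2)$ have one spatial derivative in $L^2(\nu)$.

One expects two derivatives, and for every $p$. This was proved for nonautonomous Ornstein--Uhlenbeck operators in \cite{GL} for $p=2$ and in \cite{GLS} for $1<p<+\infty$, using the Gaussian form of $\mu_t$. For nonlinear drifts the measures are not explicit. Cores for $\cG_p$ are known \cite{LZ}, as are Schauder estimates \cite{Lor11,Lun98} and pointwise bounds for the derivatives of $G(t,s)\ph$, see \cite{AL}. But these bounds give $\|D^2_x\cT(\tau)\|\le C/\tau$, which just fails to be integrable at $\tau=0$.

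Our first main result, Theorem~\ref{thm:riesz}, says that
\[
\|\nabla_xu\|_{L^p(\nu)}\le C\,\|(1-\cG_p)^{1/2}u\|_{L^p(\nu)},\qquad 1<p<+\infty,
\]
under assumptions that are weaker than those of \cite{LLS}. In particular, the derivative of the drift is only bounded from above. The second one, Theorem~\ref{thm:main}, is the maximal regularity estimate
\begin{equation}\label{eq:cz-intro}
\|D^2_xu\|_{L^p(\nu)}\le C\,\big(\|u\|_{L^p(\nu)}+\|\cG_pu\|_{L^p(\nu)}\big),\qquad 1<p<+\infty.
\end{equation}
It holds for globally Lipschitz coefficients, and also for rapidly growing ones under conditions of the type used in the Schauder theory. If $Q$ is bounded, then $D(\cG_p)$ consists precisely of the functions $u$ for which $u$, $\nabla_xu$, $D^2_xu$ and $D_tu-\langle b,\nabla_xu\rangle$ belong to $L^p(\nu)$. Both theorems apply to every evolution system of measures, tight or not. They appear to be new already for autonomous operators, and \eqref{eq:cz-intro} even for $p=2$.

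The classical approach of Meyer and Bakry pairs a square function of the datum with a square function of a test function, by means of the symmetry of the semigroup. In our situation the second square function would involve the adjoint operator, whose drift contains the unknown logarithmic gradient of $\nu$. We avoid the adjoint altogether. Along the paths of the diffusion, the functions of Bernstein's method are submartingales, whose increasing parts are comparable in $L^p$ to their final values. This is a standard tool, cf.\ \cite{Bakry,LLP}. We use one half of the comparison for the solution and the other half for the datum. The two resulting square functions live on the same path, but they end at different times. The new step is to pass from one to the other by a deterministic inequality on the time axis, Lemma~\ref{lem:hardy}.

In Section~\ref{sect:aut} we remove the reversibility assumption from Bakry's theorem, and we derive \eqref{eq:cz-intro} for Kolmogorov operators in Hilbert spaces whose drift need not be a gradient. Section~\ref{sect:ex} contains two examples. The second one shows that, for $p>2$, the constant in \eqref{eq:cz-intro} is not controlled by a one-sided bound on $\nabla_xb$.

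\subsection*{Notation}
By $D^j_xu$ we denote the tensor of the spatial derivatives of order $j$. The Euclidean (Hilbert--Schmidt) norm of a vector or a tensor is $|\cdot|$, and $\|\cdot\|$ is an operator norm. Scalar operators act on vector valued functions componentwise, and
\[
\Gamma(\ph)=\sum_{i,j=1}^dq_{ij}\langle D_i\ph,D_j\ph\rangle .
\]
A function is in $C^{\alpha/2,k+\alpha}_{\rm loc}$ if it belongs to $C^{\alpha/2,\alpha}_{\rm loc}$ together with its spatial derivatives up to order $k$.

The norm of $L^p(\nu)$ is $\|\cdot\|_p$. The space $W^{0,k}_p(\nu)$ consists of the functions whose distributional derivatives $D^j_xu$, $0\le j\le k$, lie in $L^p(\nu)$. If $k=2$ and also $D_tu\in L^p(\nu)$, we write $u\in W^{1,2}_p(\nu)$. Finally, $\theta(\tau)=1-e^{-\tau}$.

\section{Assumptions and background material}
The exponent $p\in(1,+\infty)$ is fixed throughout. The following are our standing assumptions on $Q=(q_{ij})$ and $b=(b_i)$.

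\begin{hyp}\label{hyp1}
\begin{enumerate}[\rm (i)]
\item The coefficients belong to $C^{\alpha/2,1+\alpha}_{\rm loc}(\R^{1+d})$, where $\alpha\in(0,1)$.
\item $Q$ is symmetric and $\langle Q\xi,\xi\rangle\ge\eta|\xi|^2$ on $\R^{1+d}$ for $\xi\in\Rd$, where $\eta$ is a function with $\eta\ge\eta_0>0$.
\item For each bounded interval $J$ there are a constant $c_J$ and a positive $V\in C^2(\Rd)$, diverging at infinity, with $\cA(t)V\le c_JV$ for $t\in J$.
\item For some $c_0,r_0\in\R$ we have $|\nabla_xQ|\le c_0\eta$ and $\langle\nabla_xb\,\xi,\xi\rangle\le r_0|\xi|^2$ on $\R^{1+d}$ for $\xi\in\Rd$.
\end{enumerate}
\end{hyp}

These conditions are implied by those of \cite{LLS}, after extending the coefficients constantly to negative times. For the second derivatives we need a little more.

\begin{hypo}\label{hyp2}
There is a constant $c_1\ge0$ for which {\rm (a)} or {\rm (b)} holds.
\begin{enumerate}[\rm (a)]
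\item The coefficients belong to $C^{\alpha/2,2+\alpha}_{\rm loc}(\R^{1+d})$, and for a function $\beta\ge0$
\[
\langle\nabla_xb\,\xi,\xi\rangle\le(r_0-\beta)|\xi|^2,\qquad |D^2_xQ|\le c_1\eta,\qquad |D^2_xb|\le c_1(\eta+\beta).
\]
Moreover, $|Q|/((1+|x|^2)\eta)$ is bounded on $J\times\Rd$ for bounded intervals $J$.
\item We have $b(t,x)=B(t)x+F(t,x)$ with $B\in C^{\alpha/2}_{\rm loc}(\R;\R^{d\times d})$, and
\[
\langle B(t)\xi,\xi\rangle\le0,\qquad \|\nabla_xF\|\le c_1,\qquad |\nabla_xQ|\le c_1 .
\]
\end{enumerate}
\end{hypo}

A constant is called \emph{structural} if it depends only on $p$, $\eta_0$, $c_0$, $r_0$ and, when Hypothesis~\ref{hyp2} is in force, on $c_1$. In particular it depends neither on $d$ nor on the size of $B$. The letter $C$ stands for structural constants, and $c$ for other ones.

Let $I=(-\infty,T_0)$ with $T_0\le+\infty$, and let $\{\mu_t:t\in I\}$ be \emph{any} family of probability measures satisfying \eqref{eq:inv}. If $T_0$ is finite, one can take $\mu_t=G(T_0,t)^*\delta_x$ for any $x$. For $I=\R$ such a family exists if $\cA(t)V\le a-\kappa V$ for all $t$ and some $a,\kappa>0$, see \cite[Theorem~5.4]{KLL}. The measure $\nu$ lives on $I\times\Rd$. We gather the known facts that will be used.

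\begin{prop}\label{prop:basic}
\begin{enumerate}[\rm (i)]
\item For $\ph\in C_b(\Rd)$, the function $G(\cdot,s)\ph$ is the only classical solution of $\cG w=0$, $w(s,\cdot)=\ph$, which is bounded on bounded time intervals. The function $(t-s)^{1/2}\nabla_xG(t,s)\ph$ is bounded on $(s,T]\times\Rd$ for each $T>s$.
\item Let $f\in C^\infty_c(\R^{1+d})$ and $w^s=G(\cdot,s)f(s,\cdot)$. For $j\le2$, $D^j_xw^s(t,x)$ is continuous in $(s,t,x)$ on $\{t\ge s\}$. The function $\nabla_xw^s$, and under Hypothesis~\ref{hyp2}(a) also $D^2_xw^s$, is of class $C^{1,2}$ for $t>s$, with bounds that are locally uniform in $(s,t,x)$.
\item For $(T,x)\in\R^{1+d}$ there is a continuous process $(X_t)_{t\le T}$ with $X_T=x$ and $\E\ph(X_t)=(G(T,t)\ph)(x)$. If $\phi\in C^{1,2}$, then
\[
\phi(t,X_t)-\int_t^T(\cG\phi)(r,X_r)\,dr
\]
is a local martingale in the time variable $T-t$, with quadratic variation $2\int_t^T\Gamma(\phi)(r,X_r)\,dr$.
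\item We have $\int\cG\phi\,d\nu=0$ for $\phi\in C^{1,2}_c(I\times\Rd)$, and $\nu$ has a positive continuous density. Formula \eqref{eq:T} defines a strongly continuous contraction semigroup in $L^p(\nu)$, whose generator is denoted by $\cG_p$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) and the continuity of $w^s$ see \cite[Sections~2--4]{KLL}, in particular Theorem~4.1 there. The rest of (ii) follows from the local Schauder estimates \cite{Friedman}. In (iii), $Y_\tau=X_{T-\tau}$ is the solution of
\[
dY_\tau=b(T-\tau,Y_\tau)\,d\tau+(2Q(T-\tau,Y_\tau))^{1/2}dW_\tau,\qquad Y_0=x.
\]
It does not explode by Hypothesis~\ref{hyp1}(iii), and the claims come from It\^o's formula. The identity and the semigroup in (iv) are obtained from \eqref{eq:inv} and Jensen's inequality as in \cite{KLL,LZ}. For the density see \cite[Section~3]{BKR}.
\end{proof}

We also need a vector valued variant. Let $M\in C^{\alpha/2}_{\rm loc}(\R;\R^{\ell\times\ell})$ satisfy $\langle M(t)\xi,\xi\rangle\le0$, and let $U(t,s)$ be the propagator of $y'=M(t)y$, so that $\|U(t,s)\|\le1$ for $t\ge s$. The operators $G^M(t,s)=U(t,s)G(t,s)$ solve the system
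\begin{equation}\label{eq:sys}
\cG w+Mw=0.
\end{equation}
They induce a contraction semigroup $\cT^M(\cdot)$ in $L^p(\nu;\R^\ell)$ with generator $\cG^M_p$. The case $\ell=1$, $M=0$ gives back $\cG_p$. Structural constants do not depend on $\ell$ or $M$.

Set $\ep_p=\frac12\min\{1,p-1\}$. We call a function $N\ge0$ \emph{admissible} on a strip if $N^2$ is of class $C^{1,2}$ there and
\[
\cG N^2\ge0,\qquad (1-\ep_p)\,\Gamma(N^2)\le2N^2\,\cG N^2 .
\]
Since $\Gamma(|\Psi|^2)\le4|\Psi|^2\Gamma(\Psi)$, the norm of a vector valued function $\Psi$ is admissible whenever
\begin{equation}\label{eq:adm}
\tfrac12\,\cG|\Psi|^2\ge(1-\ep_p)\,\Gamma(\Psi).
\end{equation}
The next lemma is a version of classical submartingale inequalities, cf.\ \cite{LLP}.

\begin{lemma}\label{lem:mart}
Let $N$ be bounded and continuous on $[s,T]\times\Rd$ and admissible on $(s,T]\times\Rd$. Then, with $C$ depending only on $p$,
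\[
C^{-1}\,\E N(s,X_s)^p\le\E\Big(N(T,x)^2+\int_s^T(\cG N^2)(r,X_r)\,dr\Big)^{p/2}\le C\,\E N(s,X_s)^p .
\]
\end{lemma}

\begin{proof}
By dominated and monotone convergence we may assume that $N$ is admissible up to time $s$. Write $Z_\tau=N^2(T-\tau,X_{T-\tau})=\Lambda_\tau+m_\tau$, where
\[
\Lambda_\tau=N(T,x)^2+\int_{T-\tau}^T(\cG N^2)(r,X_r)\,dr
\]
is increasing and $m$ is a continuous local martingale with $m_0=0$. Admissibility gives $d\langle m\rangle\le8Z\,d\Lambda$. Let a star denote the supremum of the modulus over $[0,T-s]$. The Burkholder--Davis--Gundy inequality holds for all positive exponents \cite[Chapter~IV]{RY}, and hence
\[
\E(m^*)^{p/2}\le C\,\E(Z^*\Lambda^*)^{p/4}\le C\big(\E(Z^*)^{p/2}\big)^{1/2}\big(\E(\Lambda^*)^{p/2}\big)^{1/2}.
\]
Moreover $Z^*\le\Lambda^*+m^*$ and $\Lambda^*\le Z^*+m^*$. After stopping $\Lambda$ at a large level, Young's inequality shows that $\E(Z^*)^{p/2}$ and $\E(\Lambda^*)^{p/2}$ are comparable.

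It remains to bound $Z^*$ by the final value of $Z$. For $q=1+\ep_p$ and $\delta>0$ we have
\[
\cG(N^2+\delta)^{q/2}=\frac q2\,(N^2+\delta)^{q/2-1}\Big(\cG N^2-\frac{1-\ep_p}2\,\frac{\Gamma(N^2)}{N^2+\delta}\Big)\ge0 .
\]
Letting $\delta\to0$, we see that $Z^{q/2}$ is a bounded submartingale. As $p>q$, Doob's inequality yields $\E(Z^*)^{p/2}\le C\,\E Z_{T-s}^{p/2}$.
\end{proof}

We close the section with the inequality that replaces the symmetry of the semigroup.

\begin{lemma}\label{lem:hardy}
Let $k\in\{1,2\}$, $\gamma_k(\tau)=\tau^{k/2-1}e^{-\tau}$, and let $\omega$ be a $\sigma$-finite Borel measure on $\R$. For every Borel function $e\ge0$ on $\{(r,s):r>s\}$ we have
\begin{multline*}
\int_\R\bigg(\int_{(t,+\infty)}\Big(\int_{-\infty}^t\gamma_k(t-s)e(r,s)\,ds\Big)^2\omega(dr)\bigg)^{p/2}dt\\
\le C\int_\R\bigg(\int_{(s,+\infty)}\theta(r-s)^ke(r,s)^2\,\omega(dr)\bigg)^{p/2}ds,
\end{multline*}
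where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
We argue by duality. Let $\phi(r,t)\ge0$ have norm one in $L^{p'}(\R,dt;L^2(\omega))$, where $1/p+1/p'=1$, and set
\[
\cM\phi(r,s)=\sup_{h>0}\frac1h\int_s^{s+h}\phi(r,t)\,dt .
\]
By the Fefferman--Stein inequality \cite[Theorem~1]{FS}, the norm of $\cM\phi$ in the same space is at most $C$. (The result is stated there for $\ell^2$, and it passes to $L^2(\omega)$ by approximation with functions that are simple in $r$.) Since $\gamma_k$ is decreasing,
\[
\int_s^r\gamma_k(t-s)\phi(r,t)\,dt\le\cM\phi(r,s)\int_0^{r-s}\gamma_k(\tau)\,d\tau\le C\,\theta(r-s)^{k/2}\cM\phi(r,s).
\]
Fubini's theorem then gives
\begin{multline*}
\iiint_{s<t<r}\phi(r,t)\gamma_k(t-s)e(r,s)\,ds\,dt\,\omega(dr)\\
\le C\iint_{s<r}\theta(r-s)^{k/2}e(r,s)\,\cM\phi(r,s)\,\omega(dr)\,ds .
\end{multline*}
We conclude by the Cauchy--Schwarz inequality in $r$ and H\"older's inequality in $s$.
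\end{proof}

\section{The Riesz transform}
In this section either $k=1$, or $k=2$ and Hypothesis~\ref{hyp2}(a) holds. Solutions $w$ of \eqref{eq:sys} are understood to have $D^j_xw\in C^{1,2}$ for $j\le k$. Given constants $K_1,K_2\ge1$, we put $N_0(w)=|w|$ and
\[
N_j(w)^2=|D^j_xw|^2+K_jN_{j-1}(w)^2,\qquad E_j(w)=\tfrac12\,\cG N_j(w)^2 .
\]
We start with Bernstein's inequalities. Note that no upper bound for $E_k(w)$ is claimed in (i), and none will be needed.

\begin{lemma}\label{lem:bern}
There are structural constants $K_1,K_2\ge1$ and $a\in(0,1]$ such that the following holds for each solution $w$ of \eqref{eq:sys} on $(s,T]\times\Rd$.
\begin{enumerate}[\rm (i)]
\item $N_k(w)$ is admissible. At each point, $E_k(w)$ is a nonnegative quadratic form in $(w,\dots,D_x^{k+1}w)$ whose coefficients do not depend on $w$.
\item With $\theta=\theta(t-s)$, the function
\[
H=\Big(\sum_{j=0}^k(a\theta)^j|D^j_xw|^2\Big)^{1/2}
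\]
is admissible, and $\cG H^2\ge(a\theta)^kE_k(w)$.
\item If $w=G^M(\cdot,s)\ph$ with $\ph\in C^\infty_c(\Rd;\R^\ell)$, then $H\le C\|\ph\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\ep=\ep_p/3$, and let $\beta=0$ if $k=1$. Set $\Gamma_j=\Gamma(D^j_xw)$, so that $\Gamma_j\ge\eta|D_x^{j+1}w|^2$, and\[
S_j=\tfrac12\,\cG|D^j_xw|^2=\Gamma_j+\langle D^j_xw,\cG D^j_xw\rangle .
\]
Differentiating \eqref{eq:sys}, we find
\begin{align*}
-(\cG+M)D_hw&=\Tr(D_hQ\,D^2_xw)+\langle D_hb,\nabla_xw\rangle,\\
-(\cG+M)D_{hl}w&=\Tr(D_hQ\,D^2_xD_lw)+\Tr(D_lQ\,D^2_xD_hw)+\Tr(D_{hl}Q\,D^2_xw)\\
&\quad+\langle D_hb,\nabla_xD_lw\rangle+\langle D_lb,\nabla_xD_hw\rangle+\langle D_{hl}b,\nabla_xw\rangle .
\end{align*}
So $S_j$ is a quadratic form in the spatial derivatives of $w$ of order at most $j+1$, to which $M$ contributes a nonnegative term. The hypotheses and Young's inequality give $S_0\ge\Gamma_0$ and
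\begin{align*}
S_1&\ge\Gamma_1-c_0\eta|\nabla_xw||D^2_xw|+(\beta-r_0)|\nabla_xw|^2\\
&\ge(1-\ep)\Gamma_1+\beta|\nabla_xw|^2-C_0\Gamma_0,\\
S_2&\ge\Gamma_2-2c_0\eta|D^2_xw||D^3_xw|+(2\beta-2r_0-c_1\eta)|D^2_xw|^2-c_1(\eta+\beta)|\nabla_xw||D^2_xw|\\
&\ge(1-\ep)\Gamma_2-C_0\big(\Gamma_1+\Gamma_0+\beta|\nabla_xw|^2\big)
\end{align*}
for a structural constant $C_0\ge1$. These inequalities are algebraic, so they hold for arbitrary values of the derivatives.

Choose $K_1=C_0/\ep$ and $K_2=2C_0/\ep$. We write $E_j=E_j(w)$ and note that $E_0=S_0$ and $E_j=S_j+K_jE_{j-1}$. Therefore
\[
E_1\ge(1-\ep)(\Gamma_1+K_1\Gamma_0)+\beta|\nabla_xw|^2 .
\]
In particular $\Gamma_1+\Gamma_0+\beta|\nabla_xw|^2\le2E_1$, and so
\[
E_2\ge(1-\ep)(\Gamma_2+K_2E_1)\ge(1-\ep)^2(\Gamma_2+K_2\Gamma_1+K_2K_1\Gamma_0).
\]
This is \eqref{eq:adm} for $N_k(w)$. We also record that $E_j\ge(1-\ep)^2\Gamma_j\ge\Gamma_j/2$ for $j\le k$.

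\smallskip
(ii) Since $S_j=E_j-K_jE_{j-1}$, for $0\le y\le1$ we have
\begin{equation}\label{eq:sum}
\sum_{j=0}^ky^jS_j\ge(1-yK_2)\sum_{j=0}^ky^jE_j .
\end{equation}
Moreover $0\le\theta'\le1$ and $|D^j_xw|^2\le2E_{j-1}/\eta_0$. If $a=\ep/(K_2+2/\eta_0)$, it follows that
\begin{align*}
\tfrac12\,\cG H^2&=\sum_{j=0}^k(a\theta)^jS_j-\frac{a\theta'}2\sum_{j=1}^kj(a\theta)^{j-1}|D^j_xw|^2\\
&\ge(1-\ep)\sum_{j=0}^k(a\theta)^jE_j\ge(1-\ep)^3\sum_{j=0}^k(a\theta)^j\Gamma_j .
\end{align*}
Both claims follow, because $(1-\ep)^3\ge1-\ep_p$.

\smallskip
(iii) It is enough to show that $H$ is bounded on $[s,T]\times\Rd$. Indeed, $H(s,\cdot)=|\ph|$, and we can then apply Lemma~\ref{lem:mart} at every starting point. For $k=1$ the boundedness is part of Proposition~\ref{prop:basic}(i).

Let $k=2$. Take a smooth nonincreasing function $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[2,+\infty)$, and set $\zeta_R(x)=\chi(|x|^2/R^2)$ for $R\ge1$. On $[s,T]\times\Rd$ we have $\langle b,x\rangle\le c(1+|x|^2)$ by Hypothesis~\ref{hyp1}(iv), and $|Q|\le c(1+|x|^2)\eta$. Hence
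\begin{equation}\label{eq:cutoff}
\cA\zeta_R\ge-c\eta,\qquad\Gamma(\zeta_R)\le c\eta,
\end{equation}
with $c$ independent of $R$. The function $\vartheta=\theta\zeta_R^2$ thus satisfies $\cG\vartheta\ge-c\eta$ and $\Gamma(\vartheta)\le c\eta\vartheta$. For $\delta\in(0,1]$ let $y=\delta\vartheta$ and $H_R^2=\sum_{j=0}^2y^j|D^j_xw|^2$. The product rule and the bound $\eta|D^j_xw|^2\le\Gamma_{j-1}$ give
\[
\tfrac12\,\cG H_R^2\ge\sum_{j=0}^2y^jS_j-c\sum_{j=1}^2\Big(\delta\,y^{j-1}\Gamma_{j-1}+\delta^{1/2}(y^{j-1}\Gamma_{j-1})^{1/2}(y^j\Gamma_j)^{1/2}\Big).
\]
By \eqref{eq:sum} the right-hand side is nonnegative for a small $\delta$ that does not depend on $R$. The maximum principle on $[s,T]\times\{|x|\le2R\}$ yields $H_R\le\|w\|_\infty\le\|\ph\|_\infty$. It remains to let $R\to+\infty$.
\end{proof}

The following pointwise estimate is the core of the paper.

\begin{prop}\label{prop:core}
Let $\lambda\ge1$, $f\in C^\infty_c(\R^{1+d};\R^\ell)$ and
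\[
u=\int_0^{+\infty}\tau^{k/2-1}e^{-\lambda\tau}\,\cT^M(\tau)f\,d\tau .
\]
Then, for all $(T,x)\in\R^{1+d}$ and a structural constant $C$,
\begin{equation}\label{eq:core}
\int_{-\infty}^T\big(G(T,t)|D^k_xu(t,\cdot)|^p\big)(x)\,dt\le C\int_{-\infty}^T\big(G(T,s)|f(s,\cdot)|^p\big)(x)\,ds .
\end{equation}
\end{prop}

\begin{proof}
Let $X$ be the process with $X_T=x$, and let $w^s=G^M(\cdot,s)f(s,\cdot)$. Let $\omega$ be the Lebesgue measure on $(-\infty,T)$ plus a unit mass at $T$. We define a random function $e$ by
\[
e(r,s)^2=2E_k(w^s)(r,X_r)\quad(s<r<T),\qquad e(T,s)=N_k(w^s)(T,x)\quad(s<T).
\]

We first estimate $e$ by the datum. Fix $s<T$, and let $H$ be the function associated with $w^s$ in Lemma~\ref{lem:bern}. It is bounded, continuous and admissible, and $H(s,\cdot)=|f(s,\cdot)|$. Moreover $\theta^kN_k(w^s)^2\le CH^2$ and $\theta^kE_k(w^s)\le C\,\cG H^2$. The second inequality of Lemma~\ref{lem:mart} gives
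\begin{equation}\label{eq:source}
\E\Big(\int_{(s,T]}\theta(r-s)^ke(r,s)^2\,\omega(dr)\Big)^{p/2}\le C\,\E|f(s,X_s)|^p .
\end{equation}

Next we estimate the solution by $e$. Let $\delta>0$, and define $u_\delta$ like $u$, but with the integral taken over $(\delta,+\infty)$. Fix $t<T$ and set
\[
v(r,\cdot)=\int_{-\infty}^{t-\delta}(t-s)^{k/2-1}e^{-\lambda(t-s)}w^s(r,\cdot)\,ds,\qquad t\le r\le T .
\]
The weight in this integral does not depend on $r$. By Proposition~\ref{prop:basic}(ii), $v$ therefore solves \eqref{eq:sys}, and $v(t,\cdot)=u_\delta(t,\cdot)$. The function $N_k(v)$ is admissible and bounded by Lemma~\ref{lem:bern}(i) and (iii). At each point, $N_k$ and $E_k^{1/2}$ are seminorms on the spatial derivatives, so that
\[
E_k(v)^{1/2}\le\int_{-\infty}^t\gamma_k(t-s)E_k(w^s)^{1/2}\,ds,
\]
and likewise for $N_k(v)$. The first inequality of Lemma~\ref{lem:mart}, applied on $[t,T]$, now yields
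\begin{equation}\label{eq:target}
\E|D^k_xu_\delta(t,X_t)|^p\le C\,\E\bigg(\int_{(t,T]}\Big(\int_{-\infty}^t\gamma_k(t-s)e(r,s)\,ds\Big)^2\omega(dr)\bigg)^{p/2}.
\end{equation}

We integrate \eqref{eq:target} over $t<T$, apply Lemma~\ref{lem:hardy} to each path, and then use \eqref{eq:source}. The result is
\[
\int_{-\infty}^T\E|D^k_xu_\delta(t,X_t)|^p\,dt\le C\int_{-\infty}^T\E|f(s,X_s)|^p\,ds .
\]
By Proposition~\ref{prop:basic}(ii), $D^k_xu_\delta$ tends to $D^k_xu$ pointwise as $\delta\to0$. Fatou's lemma gives \eqref{eq:core}.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:riesz}
Assume Hypotheses~\ref{hyp1}, and let $\lambda\ge1$. Then $D((\lambda-\cG_p)^{1/2})$ is contained in $W^{0,1}_p(\nu)$, and
\[
\|\nabla_xu\|_p\le C\,\|(\lambda-\cG_p)^{1/2}u\|_p,\qquad u\in D((\lambda-\cG_p)^{1/2}),
\]
where $C$ depends only on $p$, $\eta_0$, $c_0$ and $r_0$. The same is true for $\cG^M_p$.
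\end{theorem}

\begin{proof}
For $f\in C^\infty_c(I\times\Rd;\R^\ell)$ and $k=1$, the function $u$ of Proposition~\ref{prop:core} is $\sqrt\pi\,(\lambda-\cG^M_p)^{-1/2}f$. We integrate \eqref{eq:core} with respect to $\mu_T$, use \eqref{eq:inv} and let $T\to T_0$. This gives $\|\nabla_x(\lambda-\cG_p^M)^{-1/2}f\|_p\le C\|f\|_p$. Such functions $f$ are dense in $L^p(\nu;\R^\ell)$. Moreover, $\nabla_x$ is closed in this space because $\nu$ has a positive continuous density. The assertion follows.
\end{proof}

\section{Maximal regularity}
We turn to our second main result. Under Hypothesis~\ref{hyp2}(b) the second derivatives of the coefficients are not controlled. In that case we factor $D^2_x(\lambda-\cG_p)^{-1}$ into two Riesz transforms, up to commutators.

\begin{theorem}\label{thm:main}
Assume Hypotheses~\ref{hyp1} and \ref{hyp2}.
\begin{enumerate}[\rm (i)]
\item Every $u\in D(\cG_p)$ belongs to $W^{0,2}_p(\nu)$ and satisfies $\cG_pu=\cG u$ in the sense of distributions. With a structural constant $C$,
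\begin{equation}\label{eq:cz}
\|\nabla_xu\|_p+\|D^2_xu\|_p\le C\,\big(\|u\|_p+\|\cG_pu\|_p\big).
\end{equation}
\item If $Q$ is bounded, then
\[
D(\cG_p)=\big\{u\in W^{0,2}_p(\nu):\ D_tu-\langle b,\nabla_xu\rangle\in L^p(\nu)\big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) It suffices to prove \eqref{eq:core} with $k=2$ and $M=0$ for one structural value of $\lambda$ and all $f\in C^\infty_c((-\infty,T)\times\Rd)$. Indeed, the proof of Theorem~\ref{thm:riesz} then shows that $D^2_x(\lambda-\cG_p)^{-1}$ is bounded, and the gradient is bounded by Theorem~\ref{thm:riesz} itself. For smooth compactly supported $f$, the function $u=(\lambda-\cG_p)^{-1}f$ solves $\lambda u-\cG u=f$ classically, and this identity extends by density. In case (a) we are thus done by Proposition~\ref{prop:core}.

Consider case (b). Here Hypothesis~\ref{hyp1}(iv) holds with $\eta=\eta_0$, $c_0=c_1/\eta_0$ and $r_0=c_1$. Assume first that the spatial derivatives of $Q$ and $F$ of all orders $j\ge1$ are bounded. Then (a) holds too, with some larger constant. We work with $I=(-\infty,T)$ and $\mu_t=G(T,t)^*\delta_x$, for which \eqref{eq:core} is a bound on the norm of $D^2_x(\lambda-\cG_p)^{-1}$. Let $M=B^\top$ and
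\[
L=\lambda-\cG_p,\qquad L_M=\lambda-\cG^M_p,\qquad \cC v=\big(\Tr(D_hQ\,D^2_xv)+\langle D_hF,\nabla_xv\rangle\big)_{h=1}^d .
\]
By Theorem~\ref{thm:riesz}, the norms of $\nabla_xL^{-1/2}$ and $\nabla_xL_M^{-1/2}$ are bounded by a structural constant $C_*$. By case (a), the number $\Lambda=\|D^2_xL^{-1}\|$ is finite. Using $\|L^{-1/2}\|\le1$, we get
\[
\kappa:=\|\cC L^{-1}\|\le c_1(\Lambda+C_*).
\]

Let $f\in C^\infty_c(I\times\Rd)$, $\sigma\ge0$ and $v=(\sigma+L)^{-1}f$. This function vanishes for very negative $t$. Its first and second spatial derivatives are bounded, as one sees by differentiating the stochastic flow. Differentiating the equation for $v$, we find that $\nabla_xv$ is a bounded classical solution of
\[
(\sigma+\lambda-\cG-M)\nabla_xv=\nabla_xf+\cC v .
\]
By It\^o's formula,
\begin{equation}\label{eq:comm}
\nabla_x(\sigma+L)^{-1}f=(\sigma+L_M)^{-1}\nabla_xf+(\sigma+L_M)^{-1}\cC(\sigma+L)^{-1}f .
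\end{equation}
Since $\|L(\sigma+L)^{-1}\|\le2$, the last term has norm at most $2\kappa(\sigma+\lambda)^{-1}\|f\|_p$. We multiply \eqref{eq:comm} by $\pi^{-1}\sigma^{-1/2}$ and integrate over $\sigma>0$. Balakrishnan's formula for $L^{-1/2}$ and $L_M^{-1/2}$ gives
\[
\|L_M^{-1/2}\nabla_xf\|_p\le\|\nabla_xL^{-1/2}f\|_p+2\kappa\lambda^{-1/2}\|f\|_p\le(C_*+2\kappa\lambda^{-1/2})\|f\|_p .
\]
For $\sigma=0$, the identity \eqref{eq:comm} reads
\[
\nabla_xL^{-1}f=L_M^{-1/2}\big(L_M^{-1/2}\nabla_xf+L_M^{-1/2}\cC L^{-1}f\big).
\]
We apply $\nabla_x$ and use $\|L_M^{-1/2}\|\le\lambda^{-1/2}$, to obtain
\[
\Lambda\le C_*(C_*+3\kappa\lambda^{-1/2})\le C_*^2+3c_1C_*\lambda^{-1/2}(\Lambda+C_*).
\]
The choice $\lambda=\max\{1,(6c_1C_*)^2\}$ leads to $\Lambda\le2C_*^2+C_*$. This bound is structural.

For general coefficients in case (b), we mollify $Q$ and $F$ in $x$, which preserves $\eta_0$ and $c_1$. The new coefficients converge uniformly and are uniformly Lipschitz in $x$. So the corresponding processes $X^n_t$ converge to $X_t$ in probability, and the corresponding functions $u_n$ converge pointwise to $u$. By the interior Schauder estimates, $D^2_xu_n\to D^2_xu$ locally uniformly. Fatou's lemma now gives \eqref{eq:core} for the original coefficients.

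\smallskip
(ii) The inclusion of $D(\cG_p)$ in the right-hand side follows from (i). Conversely, let $u$ belong to the right-hand side. Then $\cG u\in L^p(\nu)$, and
\[
z=u-(1-\cG_p)^{-1}(u-\cG u)\in W^{0,2}_p(\nu)
\]
satisfies $\cG z=z$. By interior regularity, $z$ is a classical solution. We show that $z=0$.

Let $0\le\psi\in C^\infty_c(I)$, let $\zeta_R$ be as in \eqref{eq:cutoff}, and let $\Phi_\delta(y)=(y^2+\delta)^{p/2}$. By convexity, $\cG\Phi_\delta(z)\ge\Phi_\delta'(z)z$. We apply Proposition~\ref{prop:basic}(iv) to $\psi\zeta_R\Phi_\delta(z)$ and let $\delta\to0$. This gives
\[
p\int\psi\zeta_R|z|^p\,d\nu\le\int\Big((\psi'\zeta_R-\psi\cA\zeta_R)|z|^p+2p\,\psi\,|Q\nabla\zeta_R|\,|z|^{p-1}|\nabla_xz|\Big)d\nu .
\]
On the support of $\psi$, the functions $-\cA\zeta_R$ and $|Q\nabla\zeta_R|$ are bounded from above uniformly in $R$, and they vanish for $|x|<R$. Letting $R\to+\infty$, we get
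\[
p\int\psi|z|^p\,d\nu\le\int\psi'|z|^p\,d\nu .
\]
Finally, we let $\psi$ tend to $1$ pointwise on $I$, keeping $\psi'\le1$. Then $p\|z\|_p^p\le\|z\|_p^p$, and so $z=0$.
\end{proof}

\begin{remark}
Let $s<T$ in $I$, and let $f\in L^p(\nu)$ be supported in $[s,T]\times\Rd$. The mild solution of $D_tu=\cA(t)u+f$, $u(s,\cdot)=0$, equals $e^{t}(1-\cG_p)^{-1}(e^{-t}f)$. Hence the norm of $D^2_xu$ in $L^p((s,T)\times\Rd,\nu)$ is at most $Ce^{T-s}\|f\|_p$.
\end{remark}

In the strictly dissipative setting of \cite{ALL}, the two first order terms can be separated if the drift is Lipschitz. For linear drifts the next result is contained in \cite{GL,GLS}.

\begin{cor}\label{cor:full}
Assume that $Q$ does not depend on $x$, that $Q$, $\nabla_xb$ and $b(\cdot,0)$ are bounded, and that $r_0<0$. Let $\{\mu_t:t\in\R\}$ be the tight evolution system of measures. Then $D(\cG_p)=W^{1,2}_p(\nu)$.
\end{cor}

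\begin{proof}
Hypothesis~\ref{hyp2}(b) holds with $B=0$. Let $V=1+|x|^2$. By Theorem~\ref{thm:main}(ii), it suffices to show that
\begin{equation}\label{eq:weight}
\int_{\Rd}V^{p/2}|\ph|^p\,d\mu_s\le c\int_{\Rd}(|\ph|^p+|\nabla\ph|^p)\,d\mu_s,\qquad s\in\R,\ \ph\in C^1_c(\Rd),
\end{equation}
since then $\langle b,\nabla_xu\rangle\in L^p(\nu)$ for all $u\in W^{0,2}_p(\nu)$ by approximation.

For $g\in C^1_b(\Rd)$ we have $|\nabla_xG(t,s)g|\le e^{r_0(t-s)}G(t,s)|\nabla g|$, see \cite{ALL}, and $G(t,s)g\to\int g\,d\mu_s$ pointwise as $t\to+\infty$, see \cite[Theorem~3.2]{LLS}. As $\cA(t)V\le a-\kappa V$ for some $a,\kappa>0$, the latter fact implies $\int V\,d\mu_s\le a/\kappa$. If $g,h\in C^1_b(\Rd)$ and $|\nabla h|\le1$, It\^o's formula gives
\begin{align*}
G(t,s)(gh)-G(t,s)g\;G(t,s)h&=2\int_s^tG(t,r)\langle Q(r)\nabla_xG(r,s)g,\nabla_xG(r,s)h\rangle\,dr\\
&\le c\,G(t,s)|\nabla g| .
\end{align*}
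We take $g\ge0$, let $t\to+\infty$ and then let $h$ increase to $V^{1/2}$. It follows that
\[
\int_{\Rd}V^{1/2}g\,d\mu_s\le c\int_{\Rd}(g+|\nabla g|)\,d\mu_s .
\]
The choice $g=V^{(p-1)/2}|\ph|^p$ and Young's inequality yield \eqref{eq:weight}.
\end{proof}

\section{Autonomous operators}\label{sect:aut}
Let the coefficients be independent of $t$, let $\mu$ be an invariant probability measure, and let $\cA_p$ be the generator of the associated semigroup in $L^p(\Rd,\mu)$. Take $\mu_t=\mu$ and fix $0\neq\psi\in C^\infty_c(\R)$. By \eqref{eq:T}, a function $u$ belongs to $D(\cA_p)$ if and only if $\psi(t)u(x)$ belongs to $D(\cG_p)$, and then $\cG_p(\psi u)=\psi\cA_pu-\psi'u$. Under Hypothesis~\ref{hyp2}, Theorem~\ref{thm:main} thus gives $D(\cA_p)\subset W^{2,p}(\Rd,\mu)$. If $Q$ is bounded, it gives
\[
D(\cA_p)=\{u\in W^{2,p}(\Rd,\mu):\langle b,\nabla u\rangle\in L^p(\Rd,\mu)\}.
\]

The proof of Proposition~\ref{prop:core} also works on manifolds. If $b$ is a gradient and $\mu$ is the reversible measure, the next statement is the theorem of Bakry \cite{Bakry}.

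\begin{theorem}\label{thm:bakry}
Let $b$ be a smooth vector field on a complete connected Riemannian manifold without boundary such that, for some $K\ge0$ and all tangent vectors $\xi$,
\[
{\rm Ric}(\xi,\xi)-\langle\nabla_\xi b,\xi\rangle\ge-K|\xi|^2 .
\]
Let $\mu$ be a Radon measure which is invariant for the diffusion semigroup $P_\tau$ generated by $\cA=\Delta+b$. Then
\[
\|\nabla(\lambda-\cA)^{-1/2}\ph\|_{L^p(\mu)}\le C\,\|\ph\|_{L^p(\mu)}
\]
for all $\ph\in C^\infty_c$ and all $\lambda>0$ with $\lambda\ge K$. The constant $C$ depends only on $p$.
\end{theorem}

\begin{proof}
After scaling the metric we may assume that $\lambda=1$ and $K\le1$. The diffusion does not explode, and $\|\nabla P_\tau\ph\|_\infty\le e^{\tau}\|\nabla\ph\|_\infty$, see \cite[Chapter~2]{Wang}. For a solution of $D_tw=\cA w$ set $\Gamma_0=|\nabla w|^2$ and $\Gamma_1=|{\rm Hess}\,w|^2$. Bochner's formula gives
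\[
S_1=\Gamma_1+{\rm Ric}(\nabla w,\nabla w)-\langle\nabla_{\nabla w}b,\nabla w\rangle\ge\Gamma_1-\Gamma_0,
\]
and $|\nabla|\nabla w|^2|^2\le4\Gamma_0\Gamma_1$. Nothing else is used in the proofs of Lemma~\ref{lem:bern} and Proposition~\ref{prop:core} for $k=1$. So \eqref{eq:core} holds with a constant depending only on $p$. Integrating it with respect to $\mu$ and letting $T\to+\infty$, we obtain
\[
\int_\R\|\nabla u(t,\cdot)\|^p_{L^p(\mu)}\,dt\le C\int_\R\|f(t,\cdot)\|^p_{L^p(\mu)}\,dt .
\]
We apply this to $f_n(t,x)=\psi(t/n)\ph(x)$ and substitute $nt$ for $t$. For the corresponding functions $u_n$,
\[
\nabla u_n(nt,\cdot)=\int_0^{+\infty}\gamma_1(\tau)\psi(t-\tau/n)\nabla P_\tau\ph\,d\tau\longrightarrow\sqrt\pi\,\psi(t)\nabla(1-\cA)^{-1/2}\ph
\]
pointwise as $n\to+\infty$, by Lemma~\ref{lem:bern}(iii) and dominated convergence. Fatou's lemma completes the proof.
\end{proof}

Since our constants depend neither on $d$ nor on $B$, the estimate \eqref{eq:cz} passes to infinite dimension. Let $\cH$ be a Hilbert space with orthonormal basis $(e_n)$, and let $Be_n=-\beta_ne_n$ with $\beta_n>0$ and $\sum_n\beta_n^{-1}<+\infty$. Let $F:\cH\to\cH$ be Lipschitz with constant $c_1$, and let $W$ be a cylindrical Wiener process. The equation
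\[
dY=(BY+F(Y))\,d\tau+\sqrt2\,dW
\]
has a unique mild solution for each initial value in $\cH$, see \cite{DZ}. Its Kolmogorov operator is
\[
\cK u=\Tr D^2u+\langle x,B\nabla u\rangle+\langle F,\nabla u\rangle .
\]

\begin{cor}
Let $\mu$ be an invariant probability measure for $Y$, and let $u(x)=\ph(\langle x,e_1\rangle,\dots,\langle x,e_n\rangle)$ with $n\ge1$ and $\ph\in C^\infty_c(\R^n)$. Then
\[
\|D^2u\|_{L^p(\cH,\mu)}\le C\,\big(\|u\|_{L^p(\cH,\mu)}+\|\cK u\|_{L^p(\cH,\mu)}\big),
\]
where $D^2u$ is measured in the Hilbert--Schmidt norm and $C$ depends only on $p$ and $c_1$.
\end{cor}

\begin{proof}
For $d\ge n$ let $\Pi_d$ be the projection onto the span of $e_1,\dots,e_d$. On this span let $F_d$ be a mollification of $\Pi_dF$ at uniform distance at most $1/d$. Let $Y^d$ solve the projected equation with $F_d$ in place of $F$ and $Y^d_0=\Pi_dx$. Its Kolmogorov operator $\cK_d$ satisfies Hypothesis~\ref{hyp2}(b).

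Fix $0\neq\psi\in C^\infty_c((0,+\infty))$. We apply Theorem~\ref{thm:main} to $\psi(-t)u$, where $I=(-\infty,0)$ and $\mu_t$ is the law of $Y^d_{-t}$. This gives
\[
\int_0^{+\infty}|\psi|^p\,\E|D^2u(Y^d_\tau)|^p\,d\tau\le C\int_0^{+\infty}(|\psi|+|\psi'|)^p\,\E\big(|u(Y^d_\tau)|^p+|\cK_du(Y^d_\tau)|^p\big)\,d\tau .
\]
By Gronwall's lemma, $Y^d_\tau$ tends to the solution $Y_\tau$ starting at $x$ in $p$-th mean, locally uniformly in $\tau$. Hence the inequality also holds for $Y$ and $\cK$. It remains to integrate in $x$ with respect to $\mu$.
\end{proof}

\section{Examples}\label{sect:ex}
We first consider the operators studied in \cite[Section~5]{LLS}, namely
\[
\cA(t)\ph=(1+|x|^2)^\gamma\Tr(Q^{(0)}(t,x)D^2_x\ph)-b^{(0)}(t)(1+|x|^2)^m\langle x,\nabla_x\ph\rangle,
\]
under the following conditions.
\begin{enumerate}[\rm (i)]
\item $Q^{(0)}\in C^{\alpha/2,2+\alpha}_{\rm loc}$ is symmetric, $Q^{(0)}\ge\eta_0>0$, and $D^j_xQ^{(0)}$ is bounded for $j\le2$.
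\item $b^{(0)}\in C^{\alpha/2}_{\rm loc}(\R)$ has a positive infimum.
\item $\gamma,m\ge0$ and $m>\gamma-1$.
\end{enumerate}
For $V=1+|x|^2$ we have $\cA(t)V\le a-\kappa V$ with suitable $a,\kappa>0$, so an evolution system of measures exists on $\R$. Hypotheses~\ref{hyp1} and \ref{hyp2}(a) hold with $r_0=0$, $\eta=\eta_0(1+|x|^2)^\gamma$ and $\beta=b^{(0)}(t)(1+|x|^2)^m$. Hence $D(\cG_p)\subset W^{0,2}_p(\nu)$ for all $p\in(1,+\infty)$. For $\gamma=0$ the domain is given by Theorem~\ref{thm:main}(ii).

Our second example shows that for $p>2$ the constant in \eqref{eq:cz} cannot be bounded in terms of $p$, $d$, $\eta_0$, $c_0$ and $r_0$. Let $d=1$, $Q=1$ and
\[
b(t,x)=-\chi_0(t)x-\chi_1(t)\arctan x .
\]
Here $\chi_0,\chi_1\ge0$ are smooth, $\chi_0=0$ for $t\le1$, $\chi_0=1$ for $t\ge2$, and $0\neq\chi_1\in C^\infty_c((0,1))$. Let $\mu_t$ be the standard Gaussian measure for $t\ge2$, and let $\mu_t=G(2,t)^*\mu_2$ for $t<2$. Since $xb(t,x)\le0$, the $p$-th moment of $\mu_t$ is at most $c(1+|t|)^{p/2}$.

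Let $w$ be the solution of $\cG w=0$ of linear growth with $w(t,x)=x$ for $t\le0$. It is odd in $x$ and $|D_xw|\le1$, so that $|w(t,x)|\le|x|$. Moreover $D^2_xw$ does not vanish identically on $(0,1)\times\R$. Otherwise $w=y(t)x$ there, with $y(0)=1$ and $y'x=-\chi_1y\arctan x$, which is impossible.

For $h\in(0,1)$ we rescale, setting
\[
b_h(t,x)=h^{-1}b(t/h^2,x/h),\qquad w_h(t,x)=h\,w(t/h^2,x/h).
\]
We use the images of $\mu_{t/h^2}$ under $x\mapsto hx$ as evolution system of measures. Hypotheses~\ref{hyp1} hold with $\eta_0=1$ and $c_0=r_0=0$ for every $h$. Take $\psi\in C^\infty_c(\R)$ with $\psi=1$ on $[0,1]$. By It\^o's formula, $u_h=\psi w_h$ belongs to the domain of the corresponding generator, which maps it to $-\psi'w_h$. The right-hand side of \eqref{eq:cz} thus stays bounded as $h\to0$, whereas
\[
\|D^2_xu_h\|_p^p\ge h^{2-p}\int_0^1\int_\R|D^2_xw|^p\,d\mu_t\,dt\longrightarrow+\infty .
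\]
We leave open whether Hypothesis~\ref{hyp2} can be dropped from Theorem~\ref{thm:main} for $p\le2$.

\end{document}
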